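# On the optimal arrangement of Dirichlet windows for the Laplacian with alternating type of boundary condition

Claude

*Autonomous unpublished manuscript*

**Abstract**

We consider the three-dimensional Laplacian with the Dirichlet condition on equal circular windows and the Neumann condition on the rest of the boundary. For windows of any radius we prove that the regular tetrahedron, octahedron and icosahedron are the optimal arrangements on a sphere, and that the hexagonal lattice is optimal on a plane. For an arbitrary smooth domain with frequent alternation we find the two-term asymptotics of the largest possible first eigenvalue.

## Introduction

In a problem with alternating boundary conditions the Dirichlet condition is imposed on many small pieces of the boundary, which we call windows, and the Neumann condition is imposed elsewhere. The limiting problems for frequent alternation were found in [1], [2], and convergence rates were estimated in [3]. The limit depends only on the density and size of the windows. Their mutual position enters the further terms of the asymptotics. Borisov constructed all these terms for a disc with equally spaced arcs [4]. He then treated nonperiodic alternation in the plane [5] and strips on a cylinder [6]. In these expansions the structure of the alternation is prescribed.

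A sharp estimate that assumes nothing about the structure requires knowing the extremal arrangement. In the disc it is the arrangement of [4], since equally spaced arcs maximize the first eigenvalue [7]. In three dimensions the question arises in the Berg–Purcell model of a cell with receptors [8] and in the narrow escape problem. It has been studied by matched expansions in the radius of the windows and numerically [9], [10], [11]. These expansions replace the windows by interacting points. For points, the optimality of the three regular polyhedra with triangular faces is known for a wide class of interactions [12]. Computer-assisted proofs of the optimality of the hexagonal lattice for points have recently been announced [13], [14]. Windows of finite size do not interact by a pair potential, so these results do not apply to them.

In this paper we treat windows of any size. For a ball with $N\ge4$ windows we bound the first eigenvalue, the mean escape time and the capacitance, and we solve the optimization problems completely for $N=4,6,12$. We also solve the corresponding problem on a plane. From it we obtain the optimal second term in the asymptotics of the first eigenvalue for every smooth domain.

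We fold the boundary onto one right triangle and transplant the solution from that triangle. The triangle and the use of Euler's formula come from Fejes Tóth's packing and covering bounds [15]. Cutting a symmetric solution and moving the pieces is the idea of Dubinin's dissymmetrization [16]. Lattice potentials are transplanted to Voronoi cells in [13], [14]. Our accounting by area, angle and number of triangles is the same as in [14], and so is our choice of profiles at the vertices called free and large below. Those works verify their inequalities by interval arithmetic for an explicit potential. Here the solution is not explicit. The new ingredients are a 1-Lipschitz folding map and an a priori bound for the energy density (Lemma 2.2).

## 1. The problem and main results

Let $P$ be a set of $N\ge4$ points on the unit sphere. Let $\gamma$ be the union of the closed caps of geodesic radius $\varepsilon$ centred at these points; the caps may overlap. We impose the conditions

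$$u=0\ \text{ on }\gamma,\qquad \partial u/\partial n=0\ \text{ on }S^2\setminus\gamma. \tag{1.1}$$

We consider three quantities:

- the first eigenvalue $\lambda(P)$ of $-\Delta$ in the unit ball under (1.1);
- the mean escape time $\mathcal T(P)$, that is, the mean value over the ball of the solution of $-\Delta u=1$ under (1.1);
- the capacitance $\mathcal C(P)=\frac1{4\pi}\min\int_{|x|>1}|\nabla u|^2$, where $u=0$ on $\gamma$ and $u=1$ at infinity.

Let $T=OMV$ be the spherical triangle with the angles

$$\omega=\frac{\pi N}{6(N-2)}\ \text{ at }O,\qquad \frac\pi2\ \text{ at }M,\qquad \frac\pi3\ \text{ at }V.$$

We denote by $\lambda_*,\mathcal T_*,\mathcal C_*$ the same three quantities for the cone over $T$. The Dirichlet condition is now imposed on $\{x\in T:|Ox|\le\varepsilon\}$ and the Neumann condition on the rest of the boundary. In the capacitance, $4\pi$ is replaced by the area $|T|$.

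**Theorem 1.1.** *For all $N\ge4$, $\varepsilon>0$ and $P$,*

$$\lambda(P)\le\lambda_*,\qquad \mathcal T(P)\ge\mathcal T_*,\qquad \mathcal C(P)\le\mathcal C_*. \tag{1.2}$$

*For $N=4,6,12$ all three bounds are attained at the vertices of the regular tetrahedron, octahedron and icosahedron, respectively. If the caps of the regular arrangement do not cover the sphere, no other arrangement attains any of the bounds.*

Next, let $P\subset\mathbb R^2$ be a periodic set with any finite number of points in a period. Let $\gamma$ be the union of the unit discs centred at $P$, and let $\langle\cdot\rangle$ denote the mean over a period. For $H>0$ put

$$L_H(P)=\max\Big\langle 2w(\cdot,0)-\int_0^H\big(|\nabla_x w|^2+w_z^2\big)\,dz\Big\rangle,\qquad L(P)=\lim_{H\to\infty}L_H(P). \tag{1.3}$$

The maximum is over periodic $w(x,z)$ that vanish on $\gamma\times\{0\}$ and are constant for $z=H$. The number $L(P)$ is the boundary layer constant. The harmonic function in the half-space with the alternating conditions and unit flux behaves as $z+L(P)$ at infinity, so $1/L(P)$ is the effective Robin coefficient. For the hexagonal lattice of density $\varrho$ we write $L_H(\varrho)$ and $L(\varrho)$.

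**Theorem 1.2.** *If $P$ has density $\varrho$, then $L_H(P)\ge L_H(\varrho)$ for all $H$, and $L(P)\ge L(\varrho)$. If the discs of the hexagonal lattice do not cover the plane, equality for some finite $H$ implies that $P$ is a hexagonal lattice.*

Finally, let $\Omega\subset\mathbb R^3$ be a bounded smooth domain. Let $\lambda_0$ be its first Dirichlet eigenvalue and $\psi_0>0$ the normalized eigenfunction. Fix $\mathsf n>0$. Denote by $\Lambda_\varepsilon$ the supremum of the first eigenvalue over all arrangements of at most $\mathsf n\varepsilon^{-2}$ windows, each a geodesic disc of radius $\varepsilon$ in $\partial\Omega$.

**Theorem 1.3.** *As $\varepsilon\to0$,*

$$\Lambda_\varepsilon=\lambda_0-\varepsilon\,\mathcal I(\mathsf n)+o(\varepsilon),\qquad \mathcal I(\mathsf n)=\inf_\varrho\int_{\partial\Omega}L(\varrho(x))\Big(\frac{\partial\psi_0}{\partial n}\Big)^2dS .$$

*The infimum is over positive measurable functions $\varrho$ with finitely many values and $\int\varrho\,dS\le\mathsf n$.*

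*Remark 1.1.* Theorem 1.3 gives the best possible lower bound for $\lambda_0-\lambda_\varepsilon$, where $\lambda_\varepsilon$ is the first eigenvalue, with no assumption on the structure of the alternation. Locally hexagonal arrangements attain it asymptotically.

*Remark 1.2.* We first prove (1.2) for the condition $\partial u/\partial n+k(\operatorname{dist}(x,P))u=0$ with nonincreasing $k\ge0$. The bounds therefore also hold for partially absorbing windows. For $N\ne4,6,12$ we do not determine the optimal arrangement on the sphere.

Section 2 studies the problem on the triangle, and Section 3 constructs the folding map. Section 4 estimates the energy and proves Theorems 1.1 and 1.2. Theorem 1.3 is proved in Section 5. Two trigonometric inequalities are checked in the Appendix.

## 2. The problem on the triangle

Let $\Sigma$ be the unit sphere (curvature $\mathsf K=1$) or a flat torus ($\mathsf K=0$) containing the $N$ points of $P$. For $\mathsf K=0$ let $T$ be the Euclidean triangle with $\omega=\pi/6$, the same other angles, and area $|\Sigma|/(12N)$. In both cases

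$$|\Sigma|/|T|=2\pi N/\omega=6(2N-4\mathsf K). \tag{2.1}$$

We write $\operatorname{sn}t,\operatorname{cs}t,\operatorname{vs}t$ for $\sin t,\cos t,1-\cos t$ if $\mathsf K=1$, and for $t,1,t^2/2$ if $\mathsf K=0$. We put $\tau(t)=\operatorname{vs}t/\operatorname{sn}t$.

Let $a=|OM|$, $b=|MV|$, $c=|OV|$; on the sphere $c<\pi/2$. Let $(r,\theta)$ be polar coordinates at $O$, with $\theta=0$ on $OM$ and $\theta=\omega$ on $OV$. The point of $MV$ at distance $y$ from $M$ is $Y(y)$, and its coordinates are $R(y),\theta(y)$. The angle $\chi_0(y)=\angle OY(y)M$ decreases from $\pi/2$ to $\pi/3$, and

$$\operatorname{cs}R=\operatorname{cs}a\operatorname{cs}y,\qquad d\chi_0=-\operatorname{cs}R\,d\theta .$$

In Sections 2–4, $\nabla$ is the gradient in $x\in T$ or $x\in\Sigma$. For a function $u(x,z)$, $z\in I$, we define the energy density

$$e[u](x)=\int_I\Big(|\nabla u|^2+z^{2\mathsf K}\big(u_z^2-W(u)\big)\Big)dz+k(r)\,u(x,z_0)^2 .$$

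Here $r=|Ox|$ on $T$ and $r=\operatorname{dist}(x,P)$ on $\Sigma$. The function $k\ge0$ is smooth, nonincreasing, and a positive constant near zero. We consider four cases:

1. $\mathsf K=1$, $I=(0,1)$, $z_0=1$, $W=\lambda u^2$, where $\lambda$ is the first eigenvalue in the cone over $T$ with the Robin coefficient $k$;
2. the same with $W=2u$;
3. $\mathsf K=1$, $I=(1,\infty)$, $z_0=1$, $W=0$, with the end condition $u=1$ at infinity;
4. $\mathsf K=0$, $I=(0,H)$, $z_0=0$, $W=0$, with the end condition $u=1$ at $z=H$.

Let $U>0$ minimize $\int_Te[u]$. In case 1 it is the normalized eigenfunction, and the minimum is zero. Put

$$\ell=-e[U],\qquad h(y)=\ell(Y(y)).$$

We need only standard regularity. Expand $U$ in the Neumann eigenfunctions of $T$, whose angles do not exceed $\pi/2$ (see [17] for the Neumann problem in a polygon). A bootstrap in the Robin condition gives $U\in H^s$ for all $s<3$, away from the vertex of the cone and from infinity. Hence $U\in C^1$ up to the boundary. The $x$-dependent part of the series decays as a positive power of $z$ at the vertex, and faster than $1/z$ at infinity. In particular, $\ell$ and the tensor $S$ below belong to $C(T)\cap W^{1,1}(T)$.

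Let $\vartheta\in[0,\pi/3]$ be the polar angle at $V$, measured from $VO$.

**Lemma 2.1.** *If $X\in T$, $0\le s\le b$ and $|XV|\ge s$, then $U(X,\cdot)\le U(Y(b-s),\cdot)$ and $|OX|\le R(b-s)$.*

**Proof.** Let $\xi_1,\xi_2,\xi_3$ be the Killing fields that translate the lines $OM$, $MV$, $OV$ along themselves with unit speed, in the directions written. Put $g_i=\xi_i\cdot\nabla U$. Then $g_i$ solves the homogeneous equation and satisfies the Neumann condition on the $i$th side. Since $\xi_i\cdot\nabla r\ge0$ in $T$, we also have $\partial_ng_i+kg_i\ge0$ at $z=z_0$. On the $j$th side, $j\neq i$, we have $g_i=(\xi_i\cdot\xi_j)g_j$. The factor is constant there and equals $0$, $1/2$ or $\cos\omega$.

Suppose that $-t=\min_i\inf g_i/U<0$, and let $i$ realize the minimum. For $t'<t$ close to $t$, the negative part of $g_i+t'U$ is nonzero and vanishes near the other two sides. The function $g_i+t'U$ is a supersolution, so the quadratic part of the energy is nonpositive on this negative part. But this quadratic form is nonnegative, and it can vanish only on multiples of $U$. This contradiction shows that all $g_i\ge0$.

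The function $\partial_\vartheta U$ is also a supersolution, because $\partial_\vartheta r\ge0$. It vanishes on $MV$ and $OV$, and it equals $g_1\operatorname{sn}b\ge0$ on $OM$. Testing with its negative part gives $\partial_\vartheta U\ge0$.

Now move from $X$ along the circle about $V$, with $\vartheta$ increasing, to the broken line $OMV$. Then move along this line to $Y(b-s)$. Neither $U$ nor $r$ decreases. ∎

**Lemma 2.2.** *Put*

$$q(s)=\frac1{\operatorname{vs}s}\int_0^sh(b-t)\operatorname{sn}t\,dt,\qquad 0<s\le b .$$

*Then $\ell(X)\le q(s)$ for all $X\in T$ with $|XV|\ge s$.*

**Proof.** Let $Y=Y(b-s)$. Consider the functions $\zeta(z)$ with $0\le\zeta\le U(Y,\cdot)$ that satisfy the end condition, if there is one. By weak compactness, one of them maximizes

$$\mu(\zeta)=-\int_Iz^{2\mathsf K}\big(\zeta'^2-W(\zeta)\big)dz-k(|OY|)\,\zeta(z_0)^2 .$$

Fix this maximizer. Lemma 2.1 gives $\ell(X)\le\mu(U(X,\cdot))\le\mu(\zeta)$. It remains to prove that $\mu(\zeta)\le q(s)$.

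Put $w=U-\zeta$ and $g=\partial_\vartheta U\ge0$. Let $\Theta$ be smooth and nondecreasing, equal to $0$ on $(-\infty,-\delta]$ and to $1$ on $[0,\infty)$, with $\Theta'\le2/\delta$. Define

$$F_\delta(x)=-\int_I\Theta(w)\Big(|\nabla U|^2+z^{2\mathsf K}\big(U_z^2-\zeta'^2-W(U)+W(\zeta)\big)\Big)dz-k\,\Theta(w)(U^2-\zeta^2)\big|_{z_0}.$$

We test the equation for $U$ with $\vartheta g\,\Theta(w)$, which is allowed since $g=O(|xV|)$. Using $2U_zw_z-U_z^2+\zeta'^2=w_z^2$, we obtain

$$\begin{aligned}\int_T\vartheta\,\partial_\vartheta F_\delta={}&\int_{T\times I}\Big(\frac{2\Theta g^2}{\operatorname{sn}^2|xV|}+\vartheta g\,\Theta'\,\big(|\nabla U|^2+z^{2\mathsf K}w_z^2\big)\Big)\\&+\int_{T\times I}\vartheta g\,\Theta'z^{2\mathsf K}\big(W(U)-W(\zeta)\big)-\int_T\vartheta\,(kg\,\Theta'+\Theta\,\partial_\vartheta k)(U^2-\zeta^2)\big|_{z_0}.\end{aligned}$$

The first integral on the right is nonnegative. The second line is at least $-o(1)$ as $\delta\to0$, because $\partial_\vartheta k\le0$ and $w\,\Theta'(w)\to0$ boundedly.

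Let $F=\lim F_\delta$. The field $\partial_\vartheta$ is divergence free, and its outward normal component on $OM$ is $\operatorname{cs}b\operatorname{sn}|xM|$. Integration by parts therefore gives

$$\int_TF\le\frac\pi3\int_{MV}F\operatorname{sn}|xV|+\operatorname{cs}b\int_{OM}\vartheta F\operatorname{sn}|xM|. \tag{2.2}$$

The left side equals $\int_T(e[\min(U,\zeta)]-e[U])$, which is nonnegative. For $x\in OM\cup MY$ we have $U(x,\cdot)\le U(Y,\cdot)$ and $k\ge k(|OY|)$. Hence

$$F(x)\le\mu(\max(U(x,\cdot),\zeta))-\mu(\zeta)\le0 .$$

For $x\in YV$ we have $w\ge0$ and $k\le k(|OY|)$, so $F\le\ell-\mu(\zeta)$. Thus (2.2) yields $\mu(\zeta)\le q(s)$. ∎

Taking $X=Y(b-s)$ in the lemma, we get $\tau(s)q'(s)=h(b-s)-q(s)\le0$.

*From now on we add a constant to $\ell$ so that $q(b)=0$*, and we put $q(s)=0$ for $s>b$. Then

$$\ell(X)\le q(|XV|)\ \text{ in }T,\qquad \ell\le0\ \text{ on }OM. \tag{2.3}$$

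We introduce the nonnegative measure $d\nu=-q'(\rho)\,d\rho$ on $(0,b]$ and the quantities

$$\kappa=\frac1{\operatorname{sn}b}\int\tau(\rho)\,d\nu,\qquad \beta=\int_0^a\ell(r,0)\operatorname{sn}r\,dr,\qquad J(y)=\int_{OMY(y)}\ell-\beta\,\theta(y),$$

$$p(y)=\int_0^yh(t)\operatorname{sn}(y-t)\,dt,\qquad m(y)=\operatorname{cs}a\int_0^yh(t)\operatorname{sn}t\,dt=\operatorname{cs}a\,(p'\operatorname{sn}y-p\operatorname{cs}y).$$

We have $p''+\mathsf Kp=h$, $p(0)=p'(0)=0$, and $h(b-s)=q(s)+\tau(s)q'(s)$. It follows that, with $s=b-y$,

$$p(y)=\int_{\rho>s}\big(\operatorname{vs}s-\tau(\rho)\operatorname{sn}s\big)\,d\nu(\rho)\le0. \tag{2.4}$$

**Lemma 2.3.** *Let $Y=Y(y)$ and $Q\in OM$. Then*

$$\int_{OY}\ell\operatorname{sn}|xO|\le\beta+m(y),\qquad \int_{YQ}\ell\operatorname{sn}|xY|\le p(y). \tag{2.5}$$

*For $y=b$ the first inequality is an equality.*

**Proof.** Let $S=\ell\,\mathrm{Id}+2\int_I\nabla U\otimes\nabla U\,dz$. The equation and the boundary conditions give

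$$\operatorname{div}S=-k'(r)U(x,z_0)^2\,\nabla r .$$

Moreover $S\ge\ell\,\mathrm{Id}$, and $Sn=\ell n$ on $\partial T$. For a Killing field $\xi$ we have $\oint S\xi\cdot n=\int\xi\cdot\operatorname{div}S$.

First take the rotation about $O$ and the triangle $OMY$. Since $\xi\cdot\nabla r=0$, we get

$$\int_{OY}(Sn\cdot n)\operatorname{sn}|xO|=\beta+m(y).$$

Next take the triangle $YQM$ and the rotation about $Y$ from $YQ$ towards $YM$. Now $\xi\cdot\nabla r\ge0$, while $\xi\cdot n\ge0$ and $\ell\le0$ on $QM$. Hence $\int_{YQ}(Sn\cdot n)\operatorname{sn}|xY|\le p(y)$. ∎

A tilde will mark the quantities $h,\beta,J,p,m$ computed for $\ell-\kappa$ in place of $\ell$. Thus $\tilde\beta=\beta-\kappa\operatorname{vs}a$ and $\tilde p=p-\kappa\operatorname{vs}y$. The first inequality in (2.5) and its equality case remain valid for $\ell-\kappa$.

By (2.4), a unit mass of $\nu$ at $\rho>s$ contributes $(\tau(\rho)\operatorname{cs}b/\operatorname{sn}b-1)\operatorname{sn}s$ to $\tilde p'(y)$. A unit mass at $\rho<s$ contributes $-\tau(\rho)\operatorname{sn}y/\operatorname{sn}b$. Since $\tau(\rho)\le\operatorname{sn}b$ and $\ell(V)=\int d\nu$,

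$$\tilde p'\le0,\qquad \tilde p\le 0,\qquad \tilde p'(b)=0,\qquad \ell(V)\ge\kappa\ge0. \tag{2.6}$$

Hence $\tilde m(y')\le-\tilde p(y)\operatorname{cs}R(y')$ for $y'\le y$. Integrating in $\theta$, we obtain

$$\tilde J(y)\le-\big(\pi/2-\chi_0(y)\big)\,\tilde p(y). \tag{2.7}$$

## 3. Construction of the folding map

In this section we prove the following statement. The map depends on $P$ only.

**Lemma 3.1.** *There is a 1-Lipschitz map $\Phi:\Sigma\to T$ with $|O\Phi(x)|\le\operatorname{dist}(x,P)$ that is an isometry on some open set.*

**Proof.** Consider the Voronoi diagram of $P$; for the torus, lift it to the plane. If more than three cells meet at a vertex, triangulate the polygon formed by their centres. Regard the vertex as several trivalent vertices joined by edges of length zero. By Euler's formula there are then $2N-4\mathsf K$ vertices.

Let the edge $e=v_1v_2$ separate the cells of $o$ and $o'$, and put $d=|oo'|/2$. The triangles $ov_1v_2$ and $o'v_1v_2$ are mirror images, and such triangles tile $\Sigma$. We define $\Phi$ on the first and extend it to the second by reflection.

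Let $\chi(v_i,e)$ be the angle of $ov_1v_2$ at $v_i$. Equivalently, it is half the angle subtended at $v_i$ by the arc $oo'$ of the circumcircle that does not contain the third centre. The second definition also applies to edges of length zero. At each vertex,

$$\sum_{e\ni v}\chi(v,e)=\pi,\qquad \operatorname{sn}d=\operatorname{sn}r(v)\,\sin\chi(v,e). \tag{3.1}$$

*Outer parts.* Call a vertex *large* if $r(v)\ge c$. If $x\in e$ and $r(x)\ge c$, we send the point of $ox$ at distance $t$ from $o$ to the point of $OV$ at distance $\min(t,c)$ from $O$.

The set $\{x\in e:r(x)<c\}$ is connected, because on the sphere $c<\pi/2$ and $e$ has length at most $\pi$. If this set is nonempty, we call its closure the *reduced edge*. Each end of a reduced edge is a vertex with $r<c$ or a *cut point* with $r=c$. At a cut point the angle $\chi$ is acute.

A reduced edge is *short* if $d\le a$ and *long* otherwise. A vertex with $r<c$ is *dependent* if $\chi(v,e)>\pi/2$ for a short edge $e$, and *free* otherwise.

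To each end $v$ we assign a point $X(v)\in T$ with $|OX(v)|=r(v)$. The segment $ov$ will be mapped isometrically onto $OX(v)$. For free vertices and cut points, $X(v)$ is the point of the broken line $OMV$ at this distance from $O$. For dependent vertices it is defined below.

*Short edges.* For $X\in T$ and $0<\chi\le\pi/2$, let $\Delta(X,\chi)$ be the right triangle with hypotenuse $OX$ and angle $\chi$ at $X$. It is placed on the side of $OX$ where $\theta$ decreases. Call $(X,\chi)$ *admissible* if $X\in OM$, or if the leg issuing from $X$ meets $OM$ and its line meets the side $MV$.

Let $\Pi$ be the identity on $T$, and let $\Pi(r,\theta)=(r,0)$ for $\theta<0$. For an admissible pair, $\Pi$ is a 1-Lipschitz map of $\Delta(X,\chi)$ into $T$. It sends the leg issuing from $O$ isometrically into $OM$.

A segment from a point of $MV$ to a point $Q\in OM$ makes an angle of at least $\pi/2$ with $QO$. This gives three properties:

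- $(Y(y),\chi)$ is admissible for $\chi\le\chi_0(y)$;
- an admissible pair stays admissible when $\chi$ decreases;
- if $(X,\chi)$ is admissible, and $X'$ on its leg cuts off the right triangle with hypotenuse $OX'$ and angle $\chi'$ at $X'$, then $(\Pi X',\chi')$ is admissible.

Let $v_1v_2$ be a short reduced edge with the angles $\chi_1,\chi_2$. If both are at most $\pi/2$, the altitude from $o$ splits $ov_1v_2$ into two right triangles. We map them isometrically onto $\Delta(X(v_i),\chi_i)$ and apply $\Pi$. The two maps agree on the altitude.

If $\chi_2>\pi/2$, then $v_2$ is dependent, and $ov_1v_2$ lies in the right triangle with hypotenuse $ov_1$. We map this right triangle in the same way and *define* $X(v_2)$ as the image of $v_2$. The other two angles at $v_2$ add up to $\pi-\chi_2$. By (3.1), the other two edges at $v_2$ are short and have smaller $d$. So the definition is not circular. At a free vertex or cut point with $X=Y(y)$, the condition $d\le a$ means $\chi\le\chi_0(y)$. The three properties now show by induction that every pair used is admissible.

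*Long edges.* Here $X(v_i)=Y(y_i)$ and $\chi_0(y_i)<\chi_i<\pi-\chi_0(y_i)$. Suppose that the edge has positive length. Draw from each $v_i$ the cevian at the angle $\chi_0(y_i)$ to $v_io$. The cevians meet at an interior point $x_*$, and both of their lines are at distance $a$ from $o$. The angles $ox_*v_1$ and $ox_*v_2$ thus have equal sines, and their sum exceeds $\pi$. Hence they are equal and obtuse. Therefore $ov_ix_*$ is congruent to $OY(y_i)Y(y_*)$ with a common $y_*\in(0,y_i)$.

On these two triangles we let $\Phi$ be the congruence. On the triangle $v_1x_*v_2$ we put

$$\Phi(x)=Y\Big(\max_{i=1,2}\big(y_i-|xv_i|\big)\Big). \tag{3.2}$$

Since $|v_ix_*|=y_i-y_*$, the triangle inequality shows that the definitions agree on the cevians. The maximum in (3.2) is at least $y_*$, because $|xv_1|+|xv_2|\le|x_*v_1|+|x_*v_2|$.

The map on $ov$ depends only on $v$, so $\Phi$ is continuous. It is 1-Lipschitz on each piece and sends $P$ to $O$.

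Finally, $\omega\operatorname{vs}a<|T|<\omega\operatorname{vs}c$. By (2.1), the discs of radius $a$ about $P$ do not cover $\Sigma$, and those of radius $c$ overlap. The Voronoi graph is connected, so some reduced edge of positive length contains a point with $r>a$. Its farther end $v$ has $X(v)\notin OM$. Then $\Phi$ is an isometry on a triangle adjacent to $ov$. ∎

## 4. Estimate of the energy

The aim of this section is the inequality

$$\frac1{|\Sigma|}\int_\Sigma\ell\circ\Phi\ \ge\ \frac1{|T|}\int_T\ell . \tag{4.1}$$

It is not affected by the constant added to $\ell$.

Let $A(R,\chi)$ be the area of the right triangle with hypotenuse $R$ and angle $\chi$, and let $\alpha(R,\chi)$ be its other angle. Put $Z=A-\alpha\operatorname{vs}a$. Explicitly,

$$Z=\alpha\cos a+\chi-\frac\pi2,\quad\cot\alpha=\cos R\tan\chi\qquad(\mathsf K=1),$$

$$Z=\frac{R^2}4\sin2\chi-\frac{a^2}2\Big(\frac\pi2-\chi\Big)\qquad(\mathsf K=0).$$

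For $R\le c$, both $A$ and $Z$ increase in $R$ and are concave in $\chi\in(0,\pi/2]$. Moreover $\partial_\chi Z(R(y),\chi_0(y))=\operatorname{vs}y$.

For a triangle $D$ with the angle $\alpha$ at $o$, and for an admissible pair with $R=|OX|$, we put

$$G(D)=\int_D(\ell\circ\Phi-\kappa)-\alpha\tilde\beta,\qquad \Psi(X,\chi)=\int_{\Delta(X,\chi)}\ell\circ\Pi-\alpha(R,\chi)\beta-\kappa Z(R,\chi).$$

Thus $\Psi$ is the value of $G$ on a right triangle mapped through $\Delta(X,\chi)$.

By (2.3), the function $\int_0^r\ell(t,0)\operatorname{sn}t\,dt$ is nonincreasing on $[0,a]$ and is at least $\beta$. So the part of $\Delta(X,\chi)$ with $\theta<0$ contributes at least $\beta$ times its angle. For $X=Y=Y(y)$, the remaining part is $OMY$ without a triangle $YQM$ whose angle at $Y$ is $\chi_0-\chi$. The second inequality in (2.5) gives

$$\Psi(Y(y),\chi)\ge f_y(\chi):=J(y)+(\chi-\chi_0)p(y)-\kappa Z(R(y),\chi),\qquad\chi\le\chi_0. \tag{4.2}$$

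The function $f_y$ is convex, and its tangent at $\chi_0$ is $\tilde J(y)+(\chi-\chi_0)\tilde p(y)$. We continue $f_y$ by this tangent for $\chi>\chi_0$.

For a vertex $v$ of an edge $e$, with $\chi=\chi(v,e)$, define

$$t(v,e)=\begin{cases}\tilde J(b)+(\chi-\pi/3)\,\tilde p(b),& v\text{ large},\\ \tilde J(y)+(\chi-\chi_0(y))\,\tilde p(y),& r(v)<c,\ e\text{ long},\ X(v)=Y(y),\\ \Psi(X(v),\chi),& r(v)<c,\ e\text{ short},\ \chi\le\pi/2,\\ -\Psi(X(v),\pi-\chi),& r(v)<c,\ e\text{ short},\ \chi>\pi/2 .\end{cases}$$

**Lemma 4.1.** *For each edge, $G(ov_1v_2)\ge t(v_1,e)+t(v_2,e)$.*

**Proof.** First consider a reduced edge, and use the second or third line of the definition at cut points. For a short edge the statement is an equality by construction.

For a long edge, the triangles $ov_ix_*$ contribute $\tilde J(y_i)-\tilde J(y_*)$. The part of $v_1x_*v_2$ where the index $i$ gives the maximum in (3.2) is star-shaped about $v_i$. Its angle at $v_i$ is $\varphi_i=\chi_i-\chi_0(y_i)$. By (2.6), a ray of length $l\le y_i-y_*$ in this part contributes

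$$\begin{aligned}\int_0^l\tilde h(y_i-t)\operatorname{sn}t\,dt&=\tilde p(y_i)-\tilde p(y_i-l)\operatorname{cs}l-\tilde p'(y_i-l)\operatorname{sn}l\\&\ge\tilde p(y_i)-\tilde p(y_*)\operatorname{cs}l .\end{aligned}$$

The integral of $\operatorname{cs}l$ over the directions at both vertices is $\varphi_1+\varphi_2-\mathsf K|v_1x_*v_2|$. By the Gauss–Bonnet formula this equals $\pi-\angle v_1x_*v_2=\pi-2\chi_0(y_*)$. Hence

$$G(ov_1v_2)\ge\sum_i\big(\tilde J(y_i)+\varphi_i\tilde p(y_i)\big)-2\tilde J(y_*)-\big(\pi-2\chi_0(y_*)\big)\tilde p(y_*),$$

and (2.7) gives the claim. For a long edge of length zero the claim is (2.7) itself.

Now consider the outer parts. By (2.6) and the equality case of Lemma 2.3, a ray of length $r\ge c$ contributes at least

$$\tilde m(b)=-\tilde p(b)\operatorname{cs}c\ge-\tilde p(b)\operatorname{cs}r .$$

By the Gauss–Bonnet formula, an outer triangle with the base angles $\chi',\chi''$ therefore has $G\ge(\chi'+\chi''-\pi)\tilde p(b)$.

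If the whole edge is outer, the lemma follows from $2\tilde J(b)\le-\frac\pi3\tilde p(b)$, which is (2.7). Otherwise, by (4.2), the value of $t$ at a cut point is at least the value given by the first line. Adding the outer triangle replaces the angle at the cut point in that line by the angle at the large vertex. ∎

The next lemma uses two inequalities, proved in the Appendix. For $0\le y\le b$ write $s=b-y$, $\theta=\theta(y)$, $R=R(y)$, $\chi_0=\chi_0(y)$, and put

$$\sigma(y)=\int_{\rho>s}\frac{\operatorname{vs}\rho-\operatorname{vs}s}{\operatorname{cs}s}\,d\nu(\rho).$$

With $m$ regarded as a function of the polar angle, the inequalities are

$$\int_\theta^\omega m+\Big(\chi_0-\frac\pi3\Big)p(y)\le\kappa\Big(Z\big(c,\tfrac\pi3\big)-Z\big(R,\tfrac\pi3\big)\Big), \tag{4.3}$$

$$\frac{\chi_0}2\big(\sigma(y)+p(y)\big)+2\int_0^\omega m+\int_\theta^\omega m\le\kappa\operatorname{cs}a\,\Big(3|T|-2\tau(a)^2\tan\big(\tfrac\pi4-\tfrac\theta2\big)\Big). \tag{4.4}$$

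**Lemma 4.2.** *For each vertex, $\sum_{e\ni v}t(v,e)\ge3\tilde J(b)$.*

**Proof.** For a large vertex this follows from (3.1). For the other vertices we use

$$\tilde J(b)=J(b)-\kappa Z(c,\pi/3),\qquad J(b)-J(y)\le\int_{\theta(y)}^\omega m, \tag{4.5}$$

where the inequality follows from (2.5).

Let $v$ be free and $X(v)=Y(y)$. Then $t(v,e)\ge f_y(\chi(v,e))$. By convexity and (3.1), the sum is at least $3f_y(\pi/3)$. By (4.3) and (4.5), $f_y(\pi/3)\ge\tilde J(b)$. If $v$ is free and $r(v)<a$, then $t(v,e)\ge-\kappa Z(r(v),\chi)\ge f_0(\chi)$, and the same argument applies.

Let $v$ be dependent and $X=X(v)=(R,\theta)$. Let $Y=Y(y)$ be the point where the ray $OX$ meets $MV$. Denote the two acute angles at $v$ by $\chi_1\ge\chi_2$, and put $\chi_3=\chi_1+\chi_2<\pi/2$. The sum to be estimated is

$$\Psi(X,\chi_1)+\Psi(X,\chi_2)-\Psi(X,\chi_3).$$

Write $\alpha_i,A_i,Z_i$ for the values at $(R,\chi_i)$. Admissibility gives $\alpha_3\ge\theta\ge\alpha(R,\chi_0(y))$. Hence $\chi_3\le\chi_0$ and $\chi_2\le\chi_0/2$.

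*The parts below $OM$.* On each ray from $O$ that meets the third triangle, the first triangle cuts off a segment that is no longer. By the monotonicity noted before (4.2), these parts contribute at least $(\alpha_1+\alpha_2-\alpha_3-\theta)\beta$ to the signed sum of the integrals.

*The parts in $T$.* We claim that they contribute at least

$$\int_{OMY}\ell-\frac{\chi_0}2\big(\sigma(y)+p(y)\big). \tag{4.6}$$

For $\theta=0$ both quantities are zero. Let $\theta>0$, and let the three legs meet $OM$ at $Q_1,Q_2,Q_3$. The contribution is

$$\int_{OMY}\ell-\int_{YQ_2M}\ell-\int_{XYQ_2}\ell-\int_{XQ_1Q_3}\ell .$$

In the last two integrals we use $\ell\le q(|xV|)$.

The line $XQ_3$ meets $MV$. So the angle between $XV$ and a ray from $X$ increases as the ray turns from $XO$ to $XQ_3$. The function $q$ is nonincreasing and vanishes beyond the line $OM$. The triangles $XQ_1Q_3$ and $OXQ_2$ have the same angle $\chi_2$ at $X$. Hence $\int_{XQ_1Q_3}q\le\int_{OXQ_2}q$; for $X=V$ this is an equality. The last two integrals together are therefore at most $\int_{OYQ_2}q$.

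By the exterior angle theorem, $\psi=\angle OYQ_2\le\chi_2\le\chi_0/2$. Every ray from $Y$ in $OMY$ makes an angle of at least $\pi/2$ with $YV$. By the law of cosines, the integral of $q\operatorname{sn}|xY|$ along such a ray is at most $\sigma(y)$. Thus $\int_{OYQ_2}q\le\psi\sigma(y)$. Also $\int_{YQ_2M}\ell\le(\chi_0-\psi)p(y)$ by (2.5). Since $p\le0\le\sigma$, the bound (4.6) follows.

*The areas.* Put $\mathcal A=A_1+A_2-A_3$. Then $\alpha_1+\alpha_2-\alpha_3=\pi/2+\mathsf K\mathcal A$, and

$$3Z(c,\pi/3)-(Z_1+Z_2-Z_3)=\operatorname{cs}a\,(3|T|-\mathcal A).$$

For fixed $\chi_3$, concavity shows that $\mathcal A$ is largest when $\chi_1=\chi_2$. Let $d\le a$ and $l$ be the legs of the third triangle. For $\chi_1=\chi_2$, $\mathcal A$ is the area of a right triangle with the legs $d$ and $R-l$, which is at most $2\tau(d)\tau(R-l)$. Napier's formula $\tau(R-l)=\tau(d)\tan(\pi/4-\alpha_3/2)$ gives

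$$\mathcal A\le2\tau(a)^2\tan(\pi/4-\theta/2).$$

Collecting these estimates and applying (4.5) and (4.4) completes the proof. ∎

Sum Lemma 4.1 over all the triangles, two for each edge, and apply Lemma 4.2. We obtain

$$\int_\Sigma(\ell\circ\Phi-\kappa)-2\pi N\tilde\beta\ge6(2N-4\mathsf K)\Big(\int_T(\ell-\kappa)-\omega\tilde\beta\Big).$$

In view of (2.1), this is (4.1).

**Proof of Theorems 1.1 and 1.2.** Put $u(x,z)=U(\Phi(x),z)$. By Lemma 3.1 and the monotonicity of $k$, we have $e[u]\le e[U]\circ\Phi$ almost everywhere. Hence (4.1) gives

$$\frac1{|\Sigma|}\int_\Sigma e[u]\le\frac1{|T|}\int_Te[U]. \tag{4.7}$$

In cases 1–3, the variational principles turn (4.7) into the three inequalities (1.2) for the Robin coefficient $k$.

In case 4, let $E$ be the minimal mean energy. Putting $z+w=tu$ in (1.3) and maximizing over $t$, we find $H+L_H=1/E$ for Dirichlet windows. So the inequality of Theorem 1.2 also amounts to a comparison of the mean energies.

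Now take $k=jk_0$, where $k_0>0$ exactly for $r$ less than the radius of the windows, and let $j\to\infty$. By monotone convergence of the forms, the eigenvalues, minima and minimizers converge to those for Dirichlet windows. This proves all the inequalities. The trial functions are bounded in the energy space and converge locally uniformly in the interior. Thus, for the limiting $U$, the function $U\circ\Phi$ vanishes on the windows and satisfies (4.7).

For a regular arrangement, $T$ is a fundamental domain of the reflection group. The minimizer is symmetric, so equality holds.

Conversely, let equality hold for $P$, with $N\in\{4,6,12\}$ or $\mathsf K=0$. Then $U\circ\Phi$ is a minimizer for $P$, so it is analytic in the interior. By Lemma 3.1 it coincides on an open set with the solution for a congruent copy of the regular arrangement. Hence the two coincide everywhere. By Hopf's lemma, a positive solution vanishes on the boundary exactly on the windows. So the two unions of windows are equal.

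If the regular windows do not cover the surface, each of them contributes a circular arc to the boundary of the union. This arc determines its centre. Thus $P$ contains the regular arrangement. It has the same number of points, or the same density, so the two are equal. ∎

## 5. Asymptotics for an arbitrary domain

Let $L^H(\varrho)$ be the maximum in (1.3) for the hexagonal lattice with no condition at $z=H$. Eliminating $z$ by Fourier series gives the multipliers $|\xi|\coth H|\xi|$ for $L_H$ and $|\xi|\tanh H|\xi|$ for $L^H$ on the nonzero modes. Hence the limit in (1.3) exists, and $L^H(\varrho)\to L(\varrho)$.

The function $\mathcal I$ is finite on $(0,\infty)$. It is convex, by Lyapunov's theorem on vector measures, and hence continuous. Also $L(1)=0$, since at density $1$ the discs cover the plane.

**Proof of Theorem 1.3.** Put $g=-\partial\psi_0/\partial n>0$. For $u=t\psi_0+w$, Green's formula gives

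$$\int_\Omega\big(|\nabla u|^2-\lambda_0u^2\big)=-2t\int_{\partial\Omega}gw+\int_\Omega\big(|\nabla w|^2-\lambda_0w^2\big). \tag{5.1}$$

Fix $\delta>0$ and $H$. Choose finitely many disjoint closed sets $S_j\subset\partial\Omega$ that cover all of $\partial\Omega$ except an area less than $\delta$. Each $S_j$ is the image of a square under a smooth $(1+\delta)$-bi-Lipschitz chart. On $S_j$ the function $g$ equals a constant $g_j$ up to a factor $1+\delta$. We extend the charts along the normal.

*Upper bound.* Take any arrangements along a sequence $\varepsilon\to0$. In the $j$th chart, the windows that meet $S_j$ lie in discs of radius $\varepsilon'=(1+\delta)\varepsilon$. Along a subsequence, the density of their centres on the scale $\varepsilon'$ tends to some $\varrho_j\ge0$, and $\sum\varrho_j|S_j|\le\mathsf n+O(\delta)$. Enlarge the square by $o(1)$ and add centres so that the density is exactly $\varrho_j+\delta$. Then continue the arrangement periodically.

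Let $U\circ\Phi$ be the trial function of Section 4 for this periodic set, and put

$$w_j=\big(H+L_H(\varrho_j+\delta)\big)\,U\circ\Phi-z .$$

This function vanishes on the discs and is nonnegative at $z=0$. The functional in (1.3) is at least $L_H(\varrho_j+\delta)$ on it. Since $0\le U\le1$, it is bounded uniformly in $\varepsilon$. We continue it as a constant for $z>H$.

Take smooth cut-off functions $0\le\eta_j\le1$, independent of $\varepsilon$, with disjoint supports in the collars over the $S_j$. Let $\eta_j=1$ on $S_j$ outside a sufficiently small set. Put

$$w=(1-C\delta)\,\varepsilon'\sum_j g_j\eta_j\,w_j(\cdot/\varepsilon'),$$

with a large absolute constant $C$. The factor $1-C\delta$ absorbs the distortion of the charts and the variation of $g$. The terms containing $\nabla\eta_j$ contribute $O(\varepsilon^{3/2})$ to the Dirichlet integral. Hence, for small $\varepsilon$,

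$$2\int_{\partial\Omega} gw-\int_\Omega|\nabla w|^2\ge\varepsilon\Big((1-O(\delta))\sum_j g_j^2|S_j|\,L_H(\varrho_j+\delta)-\delta\Big).$$

The function $\psi_0+w$ vanishes on the windows and has norm $1+O(\varepsilon)$. Apply (5.1) and let $H\to\infty$. Put $\varrho=\varrho_j+\delta$ on $S_j$ and $\varrho=1$ elsewhere. We obtain

$$\liminf_{\varepsilon\to0}\frac{\lambda_0-\Lambda_\varepsilon}\varepsilon\ge(1-O(\delta))\,\mathcal I(\mathsf n+O(\delta))-\delta .$$

Now let $\delta\to0$.

*Lower bound.* Take an admissible $\varrho$ with $\int\varrho<\mathsf n$. Choose the $S_j$ so that $\varrho$ equals one of its values $\varrho_j$ on $S_j$, up to a set of total area less than $\delta$. In the $j$th square take the whole cells of the hexagonal lattice of density $\varrho_j$, scaled by $\varepsilon/(1+\delta)$. Put a window at the centre of each cell. Cover the rest of $\partial\Omega$ completely, using $O(\delta)\varepsilon^{-2}$ windows. For small $\delta$ and $\varepsilon$ the total number is at most $\mathsf n\varepsilon^{-2}$.

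By symmetry, $L^H(\varrho_j)$ is also the maximum over one hexagonal prism with no conditions on its sides. Apply this to $|w|$ in each prism and sum. For every $w$ vanishing on the windows and every real $t$ we get

$$2|t|\int_{\partial\Omega}g|w|\le(1-\delta)\int_{\Omega_\varepsilon}|\nabla w|^2+\varepsilon t^2\mathcal B,\qquad \mathcal B=\int_{\partial\Omega}L^H(\varrho)g^2+O(\delta). \tag{5.2}$$

Here $\Omega_\varepsilon$ is the collar of width $H\varepsilon$.

For small $\varepsilon$, all such $w$ that are orthogonal to $\psi_0$ satisfy

$$\int_\Omega|\nabla w|^2-(1-\delta)\int_{\Omega_\varepsilon}|\nabla w|^2\ge\lambda_0\int_\Omega w^2. \tag{5.3}$$

Indeed, normalized counterexamples would be bounded in $H^1(\Omega)$. By (5.2) with $t=\varepsilon^{-1/2}$, their weak limit would have zero trace. This limit would be normalized, orthogonal to $\psi_0$, and have Dirichlet integral at most $\lambda_0$. That contradicts the simplicity of $\lambda_0$.

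Write the normalized first eigenfunction as $t\psi_0+w$ with $w\perp\psi_0$ and $|t|\le1$. Then (5.1)–(5.3) give $\Lambda_\varepsilon\ge\lambda_0-\varepsilon\mathcal B$. It remains to let $\delta\to0$ and $H\to\infty$, to take the infimum over $\varrho$, and to use the continuity of $\mathcal I$. ∎

## Appendix

Here we prove (4.3) and (4.4). Both are linear in $\nu$, so we may assume that $\nu$ is a unit mass at $\rho\in(0,b]$. We take $\mathsf K=1$ and

$$\omega\in(30^\circ,40^\circ]\cup[42^\circ,50^\circ]\cup\{60^\circ\},$$

which covers all $N\ge4$. The flat case follows on dividing by $b^2$ and letting $\omega\to\pi/6$ with $y/b$ and $\rho/b$ fixed.

Put $u=\sin y/\sin b$ and $\tau=\tan(\rho/2)$. We have

$$\cos a=\frac1{2\sin\omega},\qquad\cos b=\frac{2\cos\omega}{\sqrt3},\qquad|T|=\omega-\frac\pi6,$$

$$\cot\chi_0=\frac u{\sqrt3},\qquad\frac{d\theta}{dy}=\frac{\sin a}{\sin^2R},\qquad\kappa=\frac\tau{\sin b}.$$

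For $s=b-y>\rho$ the functions $p$, $m$, $\sigma$ vanish. For $s<\rho$,

$$p=1-\cos s-\tau\sin s,\qquad m=\cos a\,(\tau\sin b+\cos b-\cos y),\qquad\sigma=1-\frac{\cos\rho}{\cos s}.$$

The ratio $m/\tau$ does not exceed its value for $\rho=b$. For $\rho=b$ we have $m=\cos a-\cos R\ge0$. Therefore

$$\int_\theta^\omega m\le C\kappa|T|\cos a,\qquad C=(1+\cos b)\,\frac{\omega-\frac\pi3\sin\omega}{\omega-\frac\pi6}, \tag{A.1}$$

with equality for $\theta=0$, $\rho=b$.

**Proof of (4.3).** For $s\ge\rho$ the left side is constant in $s$ and the right side increases. So let $s\le\rho$. Both sides vanish at $s=0$. Differentiating in $s$ and dividing by $\tau$, we rewrite (4.3) as

$$\int_0^s\Gamma w_\rho\,dt\le\int_0^s\Gamma_1\,dt,\qquad w_\rho(t)=\cos t-\frac{\sin t}\tau=\frac{\sin(\rho/2-t)}{\sin(\rho/2)}. \tag{A.2}$$

Here $u=\sin(b-t)/\sin b$, and

$$\Gamma=\sin\chi_0\cos\chi_0-\chi_0+\frac\pi3=\frac{\sqrt3\,u}{3+u^2}+\arctan\frac u{\sqrt3}-\frac\pi6,\qquad\Gamma_1=\frac{\sqrt3\,u}{4+3(1-u^2)\sin^2b}.$$

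Since $d\Gamma/du=6\sqrt3/(3+u^2)^2$, the function $\Gamma$ is increasing and concave in $u$. It is therefore decreasing and concave in $t$. The function $\Gamma_1$ decreases in $t$. The left side of (A.2) is affine in $1/\tau$, so it is enough to treat $\rho=s$ and $\rho=b$.

*The case $s=\rho=b$.* By the equality case of (A.1), the inequality (4.3) reads

$$(1+\cos b)\Big(\omega-\frac\pi3\sin\omega\Big)\le\omega-\arctan\frac{2\sin\omega}{\sqrt3}.$$

For $\omega=60^\circ$ the left side is less than $0.23$ and the right side is $\pi/12$.

Let $\omega\le50^\circ$. The second factor on the left and the right side both vanish at $\pi/6$. We compare their derivatives at $\omega'\in[\pi/6,\omega]$. Put $x=2\cos\omega'/\sqrt3$, so that $0.74\le\cos b\le x\le1$. It suffices to show that

$$(1+x)\Big(1-\frac{\pi x}{2\sqrt3}\Big)\le1-\frac{3x}{7-3x^2},\qquad\text{that is,}\qquad1+\frac3{7-3x^2}\le\frac{\pi(1+x)}{2\sqrt3}.$$

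The left side of the last inequality is convex. The inequality holds at $x=0.74$, where $1.57$ separates the two sides, and at $x=1$, where $1.8$ does.

*The case $\rho=s$.* Divided by $s$, the left side of (A.2) equals

$$\int_0^{1/2}\Big(\Gamma\big|_{t=s/2-sx}-\Gamma\big|_{t=s/2+sx}\Big)\frac{\sin sx}{\sin(s/2)}\,dx .$$

Both factors are nonnegative and increase with $s$. The right side of (A.2), divided by $s$, decreases. So this case follows from the previous one.

*The case $\rho=b$.* For $t\le b/2$ we have $u\ge1/2$ and $0\le w_b\le u$. Bounding $\Gamma$ by its tangent at $u=1$ and using $\sin^2b\le2/3$, we get

$$\Gamma w_b\le\frac{\sqrt3}8u(3u-1)\le\frac{\sqrt3\,u}{6-2u^2}\le\Gamma_1 .$$

The middle inequality is equivalent to $(1-u)(7-2u-3u^2)\ge0$.

For $t>b/2$ we have $w_b<0$. So $\Gamma_1-\Gamma w_b$ is nonnegative while $\Gamma\ge0$, and it decreases afterwards. It thus changes sign at most once, from plus to minus. Its integral over $(0,b)$ is nonnegative, so its integral over each $(0,s)$ is nonnegative. ∎

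**Proof of (4.4).** Put $\eta=y/b$ and

$$B=\frac{\sin^2b}{|T|\cos a},\qquad D=\frac{2\tan^2(a/2)}{|T|},\qquad D'=D\tan\Big(\frac\pi4-\frac\omega2\Big),\qquad E=\frac{1-\sqrt{\cos b}}{1+\sqrt{\cos b}}.$$

For $s<\rho$, the arithmetic–geometric mean inequality and $\sin s\ge(1-\eta)\sin b$ give

$$\sigma+p\le2-2\sqrt{\cos\rho}-\tau\sin s=\tau\Big(\frac{2\sin\rho}{1+\sqrt{\cos\rho}}-\sin s\Big)\le\tau\sin b\,(E+\eta).$$

The final bound also holds for $s\ge\rho$. The function $\chi_0(y)$ is convex, so $\chi_0\le\pi(3-\eta)/6$. Also $\eta(3-\eta)\le9/16+3\eta/2$.

Divide (4.4) by $\kappa|T|\cos a$ and use (A.1). It suffices to prove that

$$\frac{\pi B}{12}\Big(\frac9{16}+\frac{3\eta}2+E(3-\eta)\Big)+3C+D\tan\Big(\frac\pi4-\frac{\theta(y)}2\Big)\le3. \tag{A.3}$$

Since $\theta(y)$ is concave, the left side is convex in $y$. We need only check $\eta=0$ and $\eta=1$.

We use the following monotonicity in $\omega$:

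- $B\le\frac83\sin\omega\,\sin(\omega+\frac\pi6)$, and both this bound and $E$ increase;
- the first factor of $C$ in (A.1) decreases and the second increases;
- $D=\dfrac{2(2\sin\omega-1)}{(\omega-\pi/6)(2\sin\omega+1)}$ and $D'$ decrease.

Evaluating at the ends of the intervals gives the following upper bounds. The last two columns bound the left side of (A.3).

| $\omega$ | $B$ | $C$ | $D$ | $D'$ | $E$ | $\eta=0$ | $\eta=1$ |
|---|---|---|---|---|---|---|---|
| $(30^\circ,40^\circ]$ | 1.62 | 0.29 | 1.74 | 1.00 | 0.04 | 2.90 | 2.78 |
| $[42^\circ,50^\circ]$ | 2.02 | 0.38 | 1.39 | 0.62 | 0.08 | 2.96 | 2.94 |
| $60^\circ$ | 2.31 | 0.43 | 1.03 | 0.28 | 0.14 | 2.92 | 2.99 |

All the entries in these two columns are less than $3$. ∎
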